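# Exact Krylov complexity of the open early universe with non-trivial sound speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many models of the early universe have a time-dependent sound speed, and their perturbations interact with an environment. Previous Krylov analyses of this setting evolve a pure state with a Hermitian Hamiltonian. We treat the density matrix of a mode pair under a Lindblad equation. In the block Arnoldi basis we obtain the Krylov distribution in closed form for every sound speed and every Markovian environment of the linear, momentum-conserving type. Starting from the vacuum, the complexity is $(n_k+\frac12)(1+\mathrm{Tr}\rho^2)-1$, where $n_k$ is the occupation number. It fixes the Krylov entropy up to the sharp constant $\ln2-\gamma_E\approx0.116$. For inflation we also determine the growth in the ordinary, single-vector Arnoldi basis. With loss rate $\Gamma H$ and noise per e-fold proportional to $a^\nu$, both complexities grow with exponent $\max(2-2\Gamma,\nu)$ for every analytic sound speed. They saturate in a thermal bath with $\Gamma>1$. Without an environment, the Arnoldi complexity of the Bunch–Davies state is doubly exponential in the number of e-folds. In the radiation and matter eras, the block complexity grows exponentially exactly when a Floquet exponent exceeds the damping rate.

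## I. Introduction

Expansion drives each pair of modes $(\vec k,-\vec k)$ of the curvature perturbation into a two-mode squeezed state [1]. A non-canonical kinetic term changes this process through the sound speed $c_S$ [2], and an oscillating $c_S$ can amplify selected modes by sound speed resonance (SSR) [3]. Interaction with other degrees of freedom turns the squeezed state into a mixed state [4,5].

Krylov complexity measures how far an operator spreads in a basis generated by its own dynamics [6]. It has been extended to Lindbladians through the Arnoldi iteration [7], to density matrices [8], and to time-dependent generators [9]. Exact results for driven density matrices concern unitary evolution [10]. Studies of dissipative Krylov dynamics include Refs. [11,12]. For closed inflationary perturbations, the complexity of the wave function is $\sinh^2r_k$, with $r_k$ the squeezing amplitude [13].

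Liu, Liu, Li, Zhang and He [14] posed the Arnoldi problem for an open universe with SSR, covering inflation, radiation domination (RD) and matter domination (MD). They evaluated it numerically with a deformed squeezed state that obeys a Schrödinger equation. They concluded that the complexity does not saturate, and that the Krylov entropy detects SSR where the complexity does not, with a critical amplitude $\xi=0.02$. Later work normalized that state [15] and identified its dissipation coefficient as a frequency of the Hermitian Hamiltonian [16]. To our knowledge, the Arnoldi problem for a cosmological Lindbladian has remained unsolved.

In this work we solve its block version at all times, and we determine the growth of its single-vector version during inflation. The second result is the harder one, because the Arnoldi coefficients are not known explicitly. We avoid them by continuing the density matrix to complex time.

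Sections II and III specify the background and the dynamics, and Sec. IV defines the two Krylov bases. Section V contains the results, which Sec. VI discusses. The longest proof is in Appendix A.

## II. Setup of the early universe

### A. Inflation, RD and MD

We use the metric $ds^2=a^2(\eta)(-d\eta^2+d\vec x^{\,2})$. A prime denotes $d/d\eta$, and $\mathcal H=a'/a=aH$. The scale factor is $a\propto|\eta|^\beta$, with $\beta=-1$ in inflation ($\eta<0$), $\beta=1$ in RD and $\beta=2$ in MD. Hence

$$
\mathcal H'-\mathcal H^2=-\frac{\beta(\beta+1)}{\eta^2}. \tag{1}
$$

We write $F\asymp G$ when $F/G$ stays between two positive constants at late times.

### B. The sound speed

The function $c_S(\eta)$ is smooth and positive, and otherwise arbitrary unless stated. The main example is SSR,

$$
c_S^2=1-2\xi\,[1-\cos(2k_*\eta)],\qquad 0\le\xi<\tfrac14 . \tag{2}
$$

Reference [14] takes $2k_*=k$. As there, $z=\sqrt{2\epsilon}\,a/c_S$ with $\epsilon$ constant in each epoch, so $z'/z=\mathcal H-c_S'/c_S$.

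## III. The Hamiltonian and the Lindbladian

The cosine and sine amplitudes of a mode pair are two oscillators $R_j=(Q_j,P_j)$, $j=1,2$. The Hamiltonian of Ref. [14] becomes

$$
\hat H=\frac12\sum_j\Big[kP_j^2+\frac{\Omega^2}{k}Q_j^2+\frac{z'}{z}(Q_jP_j+P_jQ_j)\Big],\qquad \Omega^2=k^2c_S^2+a^2m^2, \tag{3}
$$

where $m^2=V_{,\phi\phi}$. We add jump operators that are linear in $R_j$ and the same for both $j$. The characteristic function $\chi(y)=\mathrm{Tr}\,\rho\,e^{i\sum_jy_j\cdot R_j}$, with $y_j\in\mathbb R^2$, then obeys the standard equation [5,17]

$$
\chi'=\mathcal L(\eta)\chi=\sum_j\Big[(A^Ty_j)\cdot\nabla_{y_j}-\tfrac14y_j^TDy_j\Big]\chi , \tag{4}
$$

$$
A=A_0-\gamma I,\qquad A_0=\begin{pmatrix}z'/z&k\\-\Omega^2/k&-z'/z\end{pmatrix}.
$$

Here $\gamma(\eta)$ is the damping rate and $D(\eta)$ is the real symmetric noise matrix. Complete positivity means $D\ge0$ and $\det D\ge4\gamma^2$. A thermal bath with occupation $\bar n$ has $D=2\gamma(2\bar n+1)I$. An environment that monitors the field has $\gamma=0$ and only $D_{22}\ne0$ [4].

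The initial state $\rho_0=\rho(\eta_0)$ is Gaussian, with covariance $\sigma_0$ for each oscillator. The vacuum has $\sigma_0=I$. Substitution in Eq. (4) gives

$$
\chi=e^{-\frac14\mathrm{tr}(\sigma Y)},\qquad Y=\sum_jy_jy_j^T,\qquad \sigma'=A\sigma+\sigma A^T+D. \tag{5}
$$

The uncertainty relation is $\det\sigma\ge1$.

For $m=0$, Eq. (5) reduces to quadratures through the dual variable of Ref. [2]. Let $u$ solve

$$
u''+(k^2c_S^2+\mathcal H'-\mathcal H^2)u=0,\qquad\text{and set}\qquad \ell_u=\Big(kc_Su,\ \frac{u'+\mathcal Hu}{c_S}\Big)^T . \tag{6}
$$

Differentiation gives $\ell_u'=-A_0^T\ell_u$. For any two solutions $u,v$ we therefore have

$$
(\ell_u^T\sigma\ell_v)'=-2\gamma\,\ell_u^T\sigma\ell_v+\ell_u^TD\ell_v. \tag{7}
$$

During inflation, Eq. (6) is simply $u''+k^2c_S^2u=0$. For SSR this is exactly the Mathieu equation, including through horizon exit.

## IV. Arnoldi algorithm for the open system

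We use the infinite-temperature, or Hilbert–Schmidt, inner product of Refs. [7,14], and apply it to the density matrix as in Ref. [8]. In terms of characteristic functions it is $(2\pi)^{-2}\int\bar\chi_1\chi_2\,d^4y$. A Gaussian integral gives

$$
(\rho_\sigma|\rho_{\tilde\sigma})=\frac{4}{\det(\bar\sigma+\tilde\sigma)}. \tag{8}
$$

This also holds for complex symmetric covariances with positive real part, and $\rho_\sigma$ is holomorphic in $\sigma$ on that set.

Let $\mathcal F_0\subset\mathcal F_1\subset\cdots$ be Krylov spaces with $\mathcal F_0=\mathbb C\rho_0$. Define

$$
\tau_n=\frac{\mathrm{dist}(\rho,\mathcal F_n)^2}{\|\rho\|^2},\qquad p_n=\tau_{n-1}-\tau_n,\qquad K=\sum_{n\ge0}\tau_n,\qquad S=-\sum_{n\ge0}p_n\ln p_n, \tag{9}
$$

with $\tau_{-1}=1$. Thus $p_n$ is the normalized weight at depth $n$, and $K=\sum_n np_n$ whenever $\tau_n\to0$. We consider two choices.

**Arnoldi spaces.** Put
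$$\mathcal A_n=\mathrm{span}\{\rho(\eta_0),\rho'(\eta_0),\dots,\rho^{(n)}(\eta_0)\}.$$
For a constant generator these are the spaces $\mathrm{span}\{\mathcal L^j\rho_0:j\le n\}$ of the Arnoldi iteration. They do not depend on the choice of time variable. We call the resulting complexity $K_A$.

**Block Arnoldi spaces.** Let $\mathcal B_n$ be spanned by all $\mathcal L_1\cdots\mathcal L_j\rho_0$ with $j\le n$, where each $\mathcal L_i$ is any admissible generator of the form (4). This is the several-generator construction of Ref. [18]; see also Refs. [19,20]. The basis is the same for all sound speeds, and every $\mathcal L(\eta)$ is block Hessenberg in it. It is the operator counterpart of the fixed basis $|n,n\rangle$ of Ref. [14]. We call the resulting quantities $K_B$ and $S_B$.

## V. Krylov complexity and Krylov entropy

### A. The exact Krylov distribution

**Theorem 1.** *Let $s_\pm$ be the eigenvalues of $\sigma_0^{-1}\sigma(\eta)$, and let $q_\pm=[(s_\pm-1)/(s_\pm+1)]^2$. For any $a,c_S,m,\gamma,D$, the block distribution is given by*

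$$
\sum_np_nt^n=\frac{(1-q_+)(1-q_-)}{(1-q_+t)(1-q_-t)}. \tag{10}
$$

*Moreover,*

$$
K_A\ge K_B=\frac14\,\mathrm{tr}(\sigma_0^{-1}\sigma)\Big(1+\frac{\det\sigma_0}{\det\sigma}\Big)-1. \tag{11}
$$

*Proof.* Let $\mathcal P_n$ consist of the functions $F(Y)\chi_0$, with $F$ a polynomial of degree at most $n$ in the three entries of $Y$. By Eq. (4), a generator maps $F\chi_0$ to

$$
\big[-\tfrac14\mathrm{tr}(BY)\,F+\tilde F\big]\chi_0,\qquad B=A\sigma_0+\sigma_0A^T+D,\qquad \deg\tilde F\le\deg F .
$$

As the generator varies, $B$ spans all symmetric matrices. Induction gives $\mathcal B_n=\mathcal P_n$. Differentiating Eq. (5) shows that $\mathcal A_n\subset\mathcal P_n$, so $K_A\ge K_B$.

A common linear change of $y_1,y_2$ brings $\sigma_0$ to $I$ and $\sigma$ to $\mathrm{diag}(s_+,s_-)$. Then $\chi_0=e^{-|y|^2/4}$ is the ground state of a four-dimensional oscillator. The projection onto its levels $\le2n$ commutes with the group $O(2)$ acting on the index $j$. The invariant polynomials of this group are the polynomials in $Y$. Since $\chi$ is invariant, its projection onto those levels equals its projection onto $\mathcal P_n$.

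Now $\chi$ is a product of four factors $e^{-sy^2/4}$, two for each eigenvalue. Each factor is a squeezed vacuum. It occupies level $2l$ with probability $\sqrt{1-q}\binom{2l}{l}(q/4)^l$, which has generating function $[(1-q)/(1-qt)]^{1/2}$. Multiplication gives Eq. (10). The mean is $K_++K_-$, where $K_\pm=(s_\pm-1)^2/(4s_\pm)$, and this is Eq. (11). ∎

The proof also shows that a single history generates all of $\mathcal B_n$ when its matrices $B(\eta)$ span the symmetric matrices. An example is SSR with $\xi>0$ and $m=0$, starting from the vacuum, in a bath with constant $\bar n>0$ and $\gamma\propto\mathcal H$.

For the vacuum seed, $\mathrm{tr}\,\sigma=2(2n_k+1)$ and $\mathrm{Tr}\rho^2=1/\det\sigma$. Therefore

$$
K_B=\big(n_k+\tfrac12\big)\big(1+\mathrm{Tr}\rho^2\big)-1 . \tag{12}
$$

A pure state has $K_B=2\sinh^2r_k$, with one copy of the result of Ref. [13] from the ket and one from the bra. At fixed large occupation, complete decoherence halves the complexity.

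### B. The Krylov entropy

Write $g(K)=(K+1)\ln(K+1)-K\ln K$, and let $\gamma_E$ be Euler's constant.

**Theorem 2.** *For every sound speed, every environment in Eq. (4) and every time,*

$$
0\le g(K_B)-S_B\le\ln2-\gamma_E . \tag{13}
$$

*Both constants are optimal. For a closed system, $S_B$ is a function of $K_B$ alone.*

*Proof.* The difference $g(K_B)-S_B$ is the relative entropy of $p_n$ with respect to the geometric law of mean $K_B$. It is therefore nonnegative, and it vanishes when $K_+K_-=0$.

Let $E_1,E_2$ be independent exponential variables of mean one. By Eq. (10), $p_n$ is the Poisson law with random mean $W=K_+E_1+K_-E_2$. The geometric law is the Poisson law with random mean $K_BE_1$. The data processing inequality bounds their relative entropy by that of $W$ with respect to $K_BE_1$. This equals $1+\ln K_B-h(W)$, where $h$ is differential entropy.

Among sums of i.i.d. log-concave variables with nonnegative weights of fixed total, equal weights minimize $h$ [21]. Thus
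$$h(W)\ge h\big(\tfrac12K_B(E_1+E_2)\big)=1+\gamma_E+\ln(K_B/2),$$
which proves the upper bound.

A closed system has $s_+s_-=1$. Hence $p_n=(1-q)^2(n+1)q^n$ with $q=K_B/(K_B+2)$, and

$$
S_B=-\ln(1-q)-K_B\ln q-\sum_np_n\ln[(n+1)(1-q)] .
$$

As $q\to1$, the last sum tends to $\int_0^\infty te^{-t}\ln t\,dt=1-\gamma_E$. So $S_B=\ln(K_B/2)+1+\gamma_E+o(1)$, while $g(K_B)=\ln K_B+1+o(1)$. The upper bound is attained in this limit. ∎

Two models with equal complexity thus have entropies within $0.116$ of each other. No value of $\xi$ lets the entropy level off while the complexity grows without bound.

The different finding of Ref. [14] comes from normalization. Its weights are geometric with total mass $Z\ne1$, so its entropy is $Z[g(K/Z)-\ln Z]$. The normalized state has entropy $g(K)$. Related entropy bounds for a product of two geometric laws, in two-field inflation, appear in Ref. [22].

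### C. Evolution during inflation

Set $m=0$ and $x=aH/k$, and consider environments

$$
\gamma=\Gamma\mathcal H,\qquad D=\mathcal H\,x^\nu\,\mathcal D(\eta),\qquad \Gamma,\nu\ge0,\qquad\Gamma+\nu>0 . \tag{14}
$$

A thermal bath with constant occupation and damping rate $\Gamma H$ in cosmic time has $\nu=0$. Power-law decoherence as in Ref. [4] has $\Gamma=0$.

**Theorem 3.** *Let $c_S>0$ and $\mathcal D$ be real analytic on $[\eta_0,0]$. Assume $\mathcal D_{22}(0)>0$. If $\nu\ge2-2\Gamma$, assume also that $\mathcal D(0)$ is positive definite. Put $\kappa=\max(2-2\Gamma,\nu)$. As $x\to\infty$:*

1. *If $\nu<2-2\Gamma$, then $K_A\asymp x^\kappa$ and $K_B\sim\frac14(\sigma_0^{-1})_{11}\,C_*\,x^\kappa$. Here*
$$
C_*=\big[x^{2\Gamma}\ell_1^T\sigma_0\ell_1\big]_{\eta_0}+\int_{\eta_0}^0x^{2\Gamma}\,\ell_1^TD\,\ell_1\,d\eta>0, \tag{15}
$$
*and $\ell_1=\ell_{u_1}$ for the solution of Eq. (6) with $u_1(0)=0$ and $u_1'(0)=-1/c_S(0)$.*
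2. *If $\nu>2-2\Gamma$ and $\nu>0$, then $K_A\asymp K_B\asymp x^\kappa$.*
3. *If $\nu=2-2\Gamma$, then $K_B\asymp x^\kappa\ln x$, and $K_A=O(x^{\kappa+\varepsilon})$ for every $\varepsilon>0$.*
4. *If $\nu=0$ and $\Gamma>1$, then $K_A$ and $K_B$ converge to finite limits.*

The proof is in Appendix A. A thermal bath therefore has a sharp saturation threshold at $\Gamma=1$.

The exponent does not depend on the sound speed, but the amplitude does. For SSR, $u_1$ is the odd Mathieu solution. In case 1 we also have $\sigma_{11}\sim C_*x^\kappa$, so SSR multiplies $K_B$ by the same factor as the curvature power spectrum.

The environment is essential for the agreement between $K_A$ and $K_B$.

**Theorem 4.** *Let $c_S$ be constant, let $m=0$, $\gamma=0$ and $D=0$, and let $\rho$ be the Bunch–Davies state. Put $X=aH/(c_Sk)$ and $\Delta=X-X(\eta_0)$. Then $K_B=\Delta^2/2$, whereas at all times*

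$$
\frac\pi4\sinh^2\frac{\pi\Delta}{4}\le K_A\le\frac\pi2\sinh^2\frac{\pi\Delta}{4}. \tag{16}
$$

*In particular, $K_A\asymp\exp[\pi aH/(2c_Sk)]$.*

*Proof.* Use the quadratures $(\sqrt{c_S}\,Q,\ P/\sqrt{c_S})$. The solution of Eq. (5) that tends to $I$ in the far past is

$$
\sigma=\begin{pmatrix}1+X^2&-X\\-X&1\end{pmatrix}.
$$

Equation (11) gives $K_B=\Delta^2/2$. Equation (8) gives

$$
(\rho(\tilde X)|\rho(X))=\frac4{4+(X-\tilde X)^2}=\int e^{i\omega(X-\tilde X)}e^{-2|\omega|}\,d\omega .
$$

Hence an isometry takes $\rho(X)$ to $e^{i\omega\Delta}\in L^2(e^{-2|\omega|}d\omega)$, and takes $\mathcal A_n$ to the polynomials of degree at most $n$. So $\tau_n$ is the squared error of best polynomial approximation in this space.

We compare with the solvable weight $\operatorname{sech}2\omega$ [6], using
$$\tfrac12\operatorname{sech}2\omega\le e^{-2|\omega|}\le\operatorname{sech}2\omega .$$
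Its kernel is

$$
\frac\pi2\operatorname{sech}\frac{\pi(\Delta-\tilde\Delta)}4=\frac\pi2\sum_{l\ge0}\varphi_l(\Delta)\varphi_l(\tilde\Delta),\qquad\varphi_l=\operatorname{sech}\frac{\pi\Delta}4\,\tanh^l\frac{\pi\Delta}4 .
$$

Each $\varphi_l$ vanishes to order exactly $l$ at zero. The squared approximation error for this weight is therefore $\frac\pi2\sum_{l>n}\varphi_l^2=\frac\pi2\tanh^{2n+2}(\pi\Delta/4)$. The quantity $\tau_n$ lies between half of this and all of it. Summing over $n$ proves Eq. (16). ∎

An arbitrarily weak thermal bath thus reduces the growth of $K_A$ from an exponential of $a$ to a power of $a$.

### D. Evolution during RD and MD

Let $c_S$ be periodic, and let $\mu\ge0$ be the Floquet growth exponent of

$$
u''+k^2c_S^2u=0 . \tag{17}
$$

We exclude band edges at which solutions grow linearly, so either $\mu>0$ or all solutions are bounded. Take $\gamma\ge0$ constant, which corresponds to a physical rate proportional to $1/a$, and take $D$ bounded. The epoch may begin in any state of the form (5).

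**Theorem 5.** *For $m=0$, in both RD and MD,*

$$
1+K_B\asymp\begin{cases}e^{2(\mu-\gamma)\eta},&\mu>\gamma,\\ \eta,&\mu=\gamma>0,\\ 1,&\mu<\gamma,\ \text{ or }\ \mu=\gamma=0\text{ with }D=0.\end{cases} \tag{18}
$$

*If $\mu=\gamma=0$ with $D\neq0$, or if $m>0$, then $K_B$ grows at most polynomially in $\eta$.*

*Proof.* Since $\det\sigma\ge1$, Eq. (11) gives $1+K_B\asymp\mathrm{tr}\,\sigma$. Let $T(\eta,s)$ be the propagator of $A_0$, and let $\eta_1$ be the start of the epoch. Then

$$
\sigma(\eta)=e^{-2\gamma(\eta-\eta_1)}\,T(\eta,\eta_1)\sigma(\eta_1)T(\eta,\eta_1)^T+\int_{\eta_1}^\eta e^{-2\gamma(\eta-s)}\,T(\eta,s)D(s)T(\eta,s)^T\,ds. \tag{19}
$$

Suppose $m=0$. The propagator $U_0$ of Eq. (17) satisfies $\|U_0(\eta,s)\|\asymp e^{\mu(\eta-s)}$ uniformly for $\eta\ge s$. By Eq. (1), Eq. (6) differs from Eq. (17) by an integrable term of order $\eta^{-2}$.

Gronwall's inequality gives the same upper bound for the propagator $U$ of Eq. (6). Duhamel's formula then gives $\|U-U_0\|\le Ce^{\mu(\eta-s)}/s$. This yields the matching lower bound for large $s$, and hence for all $s\ge\eta_1$.

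The map $(u,u')\mapsto\ell_u$ and its inverse are uniformly bounded. The vector $\ell_u$ is propagated by $T^{-T}$, which has the same norm as $T$ because $\det T=1$. Thus $\|T(\eta,s)\|\asymp e^{\mu(\eta-s)}$.

Taking the trace of Eq. (19) gives Eq. (18), and gives $K_B=O(\eta)$ when $\mu=\gamma=0$. For the lower bound in the middle case, note that $D$ is uniformly positive definite, since it is bounded and $\det D\ge4\gamma^2$.

For $m>0$, the flow of $A_0$ obeys $Q''+\mathcal WQ=0$ with $\mathcal W=\Omega^2-z''/z\sim a^2m^2$. Here $\mathcal W'/\mathcal W=O(1/\eta)$. The energy $Q'^2+\mathcal WQ^2$ has derivative $\mathcal W'Q^2$, so it grows at most as a power of $\eta$. The same follows for $T$ and, by Eq. (19), for $\sigma$. ∎

For SSR, the first resonance band is centred at $k=k_*/\sqrt{1-2\xi}$, where $\mu=\xi k_*/2+O(\xi^2)$ [23]. For weak damping, the critical amplitude is therefore $\xi_c\simeq2\gamma/k_*$. It is set by the environment.

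The mode $k=2k_*$ of Ref. [14] is not resonant for any $0<\xi\le3/16$, by Zhukovsky's argument [24]. In this range $\frac14\le c_S^2\le1$, and the period is $T_0=2\pi/k$. Sturm comparison shows that every nonzero real solution of Eq. (17) oscillates, with gaps between zeros strictly between $T_0/2$ and $T_0$. A real Floquet multiplier would give a solution whose zeros repeat with period $T_0$. But one gap is shorter than $T_0$ and two gaps are longer. The multipliers are therefore non-real and all solutions are bounded.

For this mode and $m=0$, $K_B$ stays bounded in the closed system. The Lanczos coefficients of Ref. [14] are nevertheless proportional to $n$, so that proportionality alone does not signal chaos.

## VI. Summary and discussion

We have computed the Krylov complexity of cosmological perturbations from a Lindblad equation with arbitrary sound speed. The block distribution is exact in all three epochs, and its entropy follows from its mean up to a sharp constant. The sound speed appears in the complexity itself, through the amplitude (15) in inflation and through the Floquet exponent in RD and MD. Saturation is decided by the thresholds $\Gamma=1$ and $\gamma=\mu$. During inflation, the environments of Theorem 3 give the single-vector Arnoldi complexity the same exponent as the block complexity. The closed Bunch–Davies state instead has doubly exponential growth.

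The results have the following limits. The environment is Markovian and linear, and its coefficients are inputs. Theorem 2 concerns the block distribution. In RD and MD we have only the lower bound $K_A\ge K_B$ for the single-vector basis. The same is true in inflation for a closed system with varying $c_S$, and for noise with $\Gamma=\nu=0$. Determining $K_A$ in these cases remains open.

## Appendix A: The calculation of the Arnoldi complexity during inflation

We prove Theorem 3. Write $N=\ln x=\varrho+i\vartheta$, so that $\eta=-e^{-N}/k$ and $dN/d\eta=\mathcal H$. The letters $c,C,\delta$ denote positive constants.

### 1. The covariance at complex time

Let $u_2$ solve Eq. (6) with $u_2(0)=c_S(0)/k$ and $u_2'(0)=0$, and put $\ell_2=\ell_{u_2}$. Let $L$ be the matrix with rows $x\ell_1^T$ and $x^{-1}\ell_2^T$. We have $u_1=-\eta/c_S(0)+O(\eta^3)$ and $u_2=c_S(0)/k+O(\eta^2)$. Hence $L$ is analytic at $\eta=0$, and $L=I+O(\eta)$.

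By Eq. (7), the entries of $\Sigma=L\sigma L^T$ decouple:

$$
\frac{d\Sigma_{ij}}{dN}=\lambda_{ij}\Sigma_{ij}+e^{\nu N}\big[\mathcal D_{ij}(0)+O(e^{-\varrho})\big], \tag{A1}
$$

$$
\lambda_{11}=2-2\Gamma,\qquad\lambda_{12}=-2\Gamma,\qquad\lambda_{22}=-2-2\Gamma .
$$

The right side is holomorphic for large $\varrho$. Integrate first horizontally and then vertically. Uniformly on any half-strip of fixed width,

$$
\Sigma_{ij}=\begin{cases}e^{\nu N}\big[\mathcal D_{ij}(0)/(\nu-\lambda_{ij})+O(e^{-\delta\varrho})\big],&\lambda_{ij}<\nu,\\ e^{\nu N}\big[\mathcal D_{ij}(0)N+O(1)\big],&\lambda_{ij}=\nu,\\ e^{\lambda_{ij}N}\big[\text{const}+O(e^{-\delta\varrho})\big],&\lambda_{ij}>\nu,\end{cases} \tag{A2}
$$

with $\delta$ independent of the width. Since $\Gamma+\nu>0$, the first line always applies to $\Sigma_{12}$ and $\Sigma_{22}$. In case 1 the constant for $\Sigma_{11}$ is $\lim x^{2\Gamma}\ell_1^T\sigma\ell_1$, which equals $C_*$ by Eq. (7).

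In cases 1, 2 and 4, put $E=\mathrm{diag}(e^{-\kappa\varrho/2},e^{-\nu\varrho/2})$. Because $\Gamma+\nu>0$, we have $(\kappa-\nu)/2<1$. Thus $EL^{-1}E^{-1}=I+O(e^{-\delta\varrho})$, after decreasing $\delta$. It follows that

$$
E\sigma E=O(e^{-\delta\varrho})+\begin{cases}\mathrm{diag}(C_*e^{i\kappa\vartheta},\,C_2e^{i\nu\vartheta}),&\text{case 1},\\ e^{i\kappa\vartheta}\,\Sigma_\infty,&\text{cases 2 and 4}.\end{cases} \tag{A3}
$$

Here $C_2=\mathcal D_{22}(0)/(\nu+2+2\Gamma)>0$, and

$$
\Sigma_\infty=\int_0^\infty e^{\Lambda s}\mathcal D(0)e^{\Lambda s}\,ds>0,\qquad\Lambda=\mathrm{diag}(1,-1)-(\Gamma+\nu/2)I<0 .
$$

In case 3, take $E=e^{-\kappa\varrho/2}\mathrm{diag}(\varrho^{-1/2},1)$. The same steps give

$$
E\sigma E=e^{i\kappa\vartheta}\,\mathrm{diag}(\mathcal D_{11}(0),C_2)+o(1). \tag{A4}
$$

Setting $\vartheta=0$ and using Eq. (11) proves all statements about $K_B$. It also gives the lower bounds on $K_A$.

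### 2. A bound on the Arnoldi tail

Analyticity in complex time is known to constrain Lanczos coefficients of a fixed Hermitian generator [6]. The next lemma bounds the Arnoldi tail directly, and needs neither Hermiticity nor time independence.

**Lemma.** *Let $N(w)$ and a scalar function $f(w)$ be holomorphic for $\mathrm{Re}\,w>R>0$. Suppose that $N$ is real, increasing and larger than $N(\eta_0)$ on the real axis. Suppose that $\rho(N(w))$ continues holomorphically to this half-plane, with*

$$
\|f\rho\|\le M\,\frac{|w|}{\mathrm{Re}\,w},\qquad\text{and}\qquad\|f\rho\|\ge\frac1M\ \text{ for real }w. \tag{A5}
$$

*Then the Arnoldi tails satisfy $\tau_n\le Ce^{-cn/w}$ for real $w\ge4R$. In particular, $K_A=O(w)$.*

*Proof.* Let $\Pi_n$ project onto $\mathcal A_n^\perp$. Then $\Pi_n\rho$ vanishes to order $n+1$ at $N_0=N(\eta_0)$.

By analyticity of the coefficients, $\rho$ is holomorphic and bounded on a thin rectangle around the segment from $N_0$ to $N(3R)$. Map this rectangle to the unit disc, sending $N_0$ to zero. The Schwarz lemma gives

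$$
\|\Pi_nf\rho\|\le Ce^{-c_1n}\quad\text{on a fixed disc }\ \mathbb B=\{|w-3R|\le r\},\quad r<R/2. \tag{A6}
$$

Fix a real $t\ge4R$. On the disc $\mathbb D_t=\{|w-t|<t-2R\}$, which contains $\mathbb B$, define

$$
\Phi(w)=\frac{w-2R}{t-2R}\,\Pi_nf\rho .
$$

In this disc, $|w-2R|^2\le2(t-2R)\,\mathrm{Re}(w-2R)$. Consequently

$$
\frac{|w|}{\mathrm{Re}\,w}\le1+\frac{2(t-2R)}{|w-2R|},
$$

and so $\|\Phi\|\le4M$. On $\mathbb B$ we also have $\|\Phi\|\le2Ce^{-c_1n}$.

Let $G$ be the Green function of $\mathbb D_t$ with pole at $3R$. Comparison with the half-plane $\mathrm{Re}\,w>2R$ gives $G\le g_1=\ln(1+2R/r)$ on $\partial\mathbb B$. The function $\ln\|\Phi\|+c_1nG/g_1$ is subharmonic on $\mathbb D_t\setminus\mathbb B$. On both boundary circles it is bounded above by a constant independent of $n$ and $t$. The maximum principle extends this bound to the centre, where

$$
G(t)=\ln\frac{t-2R}{t-3R}\ge\frac Rt .
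$$

Thus $\|\Pi_nf\rho\|\le C\exp[-c_1Rn/(g_1t)]$ at $w=t$. Squaring and dividing by $\|f\rho\|^2\ge M^{-2}$ proves the lemma. ∎

### 3. Application to the four cases

By Eq. (8), $\|\rho\|^2=1/\det\mathrm{Re}\,\sigma$ wherever $\mathrm{Re}\,\sigma>0$.

**Cases 1 and 2.** Put $\zeta=e^{\kappa N}$. Decrease $\delta$ so that $\alpha=1-\delta/\kappa$ lies in $(0,1)$. For $|\vartheta|<\pi/(2\kappa)$ we have $\cos\nu\vartheta\ge\cos\kappa\vartheta$. Equation (A3) therefore gives

$$
\mathrm{Re}(E\sigma E)\ge c\,\frac{\mathrm{Re}\,\zeta-C|\zeta|^\alpha}{|\zeta|}\,I .
$$

Define $N(w)$ by $\zeta=w+bw^\alpha$, where $b\cos(\pi\alpha/2)\ge2C$. Choose $R$ so large that $|\zeta|\le2|w|$ for $\mathrm{Re}\,w>R$. Since $\mathrm{Re}\,w^\alpha\ge\cos(\pi\alpha/2)|w|^\alpha$, we obtain

$$
\mathrm{Re}(E\sigma E)\ge\frac{c\,\mathrm{Re}\,w}{2|w|}\,I .
$$

This proves the first bound in Eq. (A5) with $f=e^{(\kappa+\nu)N/2}$. The second follows from Eq. (A3) on the real axis. As $w\sim x^\kappa$, the lemma gives $K_A=O(x^\kappa)$.

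**Case 3.** Take $w=e^{(\kappa+\varepsilon)N}$ and $f=N^{1/2}e^{\kappa N}$. In the half-plane, $\cos\kappa\vartheta$ is bounded below by a positive constant. For large $R$, Eq. (A4) gives $\|f\rho\|\asymp1$ throughout. Hence $K_A=O(x^{\kappa+\varepsilon})$.

**Case 4.** Here $\sigma=\Sigma_\infty+O(e^{-\delta\varrho})$ on every half-strip. Take $w=e^{\delta N/2}$ and $f=1$, and put $N_n=\delta^{-1}\ln n$. For large real $N\le N_n$, the lemma gives $\tau_n\le Ce^{-c\sqrt n}$. For $N>N_n$,

$$
\|\Pi_n\rho(N)\|\le\|\Pi_n\rho(N_n)\|+\|\rho(N)-\rho(N_n)\|\le Ce^{-c\sqrt n}+\frac Cn .
$$

So $\tau_n=O(n^{-2})$ uniformly at late times. Each $\tau_n$ converges because $\rho$ converges to a nonzero limit in Hilbert–Schmidt norm. Dominated convergence shows that $K_A=\sum_n\tau_n$ has a finite limit. This completes the proof of Theorem 3. ∎
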